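\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Po}{\mathrm{Poisson}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Td}{\mathcal{T}_{\mathbf d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Subtree patterns in random trees with arbitrary degrees:\\ a universal law of small numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
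\maketitle

\begin{abstract}
Take a uniform plane tree with an arbitrary degree sequence, and an arbitrary property of trees. We study the number $N$ of fringe subtrees which have the property and are minimal for it. We prove that $N$ is within total variation distance $Cp_*^{1/6}$ of a Poisson law, where $p_*$ is the largest probability that a given vertex lies in such a subtree and $C$ is an absolute constant. Nothing is assumed about the degrees, the pattern or the mean. When the mean converges and the subtrees are microscopic, we determine all limit laws of $N$, and the condition $p_*\to0$ turns out to be necessary for a Poisson limit. When the mean diverges, the fluctuations on the scale $\sqrt{\E N}$ are always Gaussian, possibly degenerate. In every case, the property is absent with probability at most $e^{-c\E N}$.

These results apply, conditionally on the degrees, to all simply generated trees and all size-conditioned Bienaym\'e trees. As an application, we extend the lattice Gumbel law for the maximum leaf-height from stable domains of attraction to all critical offspring distributions with an $x\log x$ moment, and to all critical ones if an empirical centering is used. The proofs use no local limit theorem.
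\end{abstract}

%==================================================================
\section{Introduction}
%==================================================================

One expects the number of occurrences of a rare pattern in a large random tree to be nearly Poisson. Two things may go wrong: occurrences can be nested, and the constraint on the size ties together distant parts of the tree. The first difficulty is usually met with a non-clustering hypothesis. The second is usually met with a local limit theorem, hence with a regularity hypothesis on the offspring distribution. We show that neither hypothesis is needed once the degrees are given and only minimal occurrences are counted.

Counts of fixed patterns obey laws of large numbers and central limit theorems \cite{Ald91,Jan12,Jan16,BHJ25,RR26}. Patterns which grow with the tree were studied by Cai and Devroye \cite{CD17} for offspring distributions with finite variance. Berzunza Ojeda, Holmgren and Janson \cite{BHJ26} considered trees with prescribed degrees and three specific counts: copies of one fringe tree, fringe trees with a given degree statistic, and fringe trees of a given size. Kortchemski and Vetter \cite{KV26}, whose paper is our starting point, allowed general marks on fringe subtrees. They work with a critical offspring distribution attracted to a stable law of index in $(1,2]$, under a microscopicity assumption and a non-clustering assumption. They obtain a Poisson approximation when the mean is bounded and a law of large numbers when it diverges, and they raise the question of central limit theorems in the latter regime.

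Our first result, Theorem \ref{thm:poisson}, is a Poisson approximation which is uniform over all degree sequences, all marks and all values of the mean. Theorem \ref{thm:laws} describes the limit laws when this approximation fails, and contains a central limit theorem. Theorem \ref{thm:tail} shows that a single first moment determines, up to an absolute constant, the probability that any given property appears.

\paragraph{Setting.}
A degree sequence is a sequence $\mathbf d=(d_1,\dots,d_n)$ of nonnegative integers with sum $n-1$. We set $n_k=\#\{v:d_v=k\}$. Let $\Td$ be uniform among the plane trees with vertex set $[n]=\{1,\dots,n\}$ in which each vertex $v$ has $d_v$ children. The fringe subtree $T_v$ of a tree $T$ is formed by $v$ and its descendants.

A \emph{mark} is any $\{0,1\}$-valued function on plane trees with vertices in $[n]$. It may depend on $\mathbf d$ and on the labels. A \emph{witness} is a marked fringe subtree none of whose proper fringe subtrees is marked. Witnesses are pairwise disjoint, and every marked fringe subtree contains one. We write
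\[
N=\#\{\text{witnesses in }\Td\},\qquad \nu=\E N,\qquad p_v=\P(v\text{ belongs to a witness}),
\]
\[
p_*=\max_{v}p_v,\qquad \bar p=\frac1n\sum_{v}p_v .
\]
Thus $N$ is the largest number of disjoint marked fringe subtrees, and $N=0$ exactly when nothing is marked. Non-fringe patterns are included: mark a tree when the pattern is present at its root. Passing to witnesses is then a way of declumping which needs no knowledge of the pattern.

The number $\bar p$ is the expected proportion of the tree covered by witnesses. We call a sequence of marks \emph{microscopic} if $\bar p\to0$. Limits are taken as $n\to\infty$, with $\mathbf d$ and the mark depending on $n$. Except in Section \ref{sec:lh}, the letters $C,c$ denote positive absolute constants.

\subsection{Poisson approximation for arbitrary marks}

\begin{theorem}\label{thm:poisson}
For every degree sequence and every mark,
\begin{equation}\label{eq:main1}
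\dTV\bigl(N,\Po(\nu)\bigr)\le C\,p_*^{1/6}
\end{equation}
and
\begin{equation}\label{eq:main2}
\dTV\bigl(N,\Po(\nu)\bigr)\le \frac{(\nu-\Var N)_+}{\nu\vee1}+C\,\bar p^{\,1/6}.
\end{equation}
\end{theorem}

The classical law of small numbers says that a sum of independent indicators is nearly Poisson if each one is unlikely. By \eqref{eq:main1}, the number of witnesses is nearly Poisson if each vertex is unlikely to be used by one.

The first term in \eqref{eq:main2} is the usual bound for negatively related indicators \cite[Chapter 2]{BaHJ92}. Our indicators can be far from negatively related: by \eqref{eq:contract} below and the contraction argument behind it, the presence of a given labelled fringe subtree with $m\gg\sqrt n$ vertices makes a given disjoint one of the same size much more likely. For microscopic marks, \eqref{eq:main2} and Fatou's lemma show that the distance tends to $0$ if and only if $(\nu-\Var N)_+=o(\nu\vee1)$.

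\subsection{Limit laws and the first-moment threshold}

\begin{theorem}\label{thm:laws}
Consider any sequence of degree sequences and marks.
\begin{enumerate}
\item[(i)] Assume that $\nu\to\nu_\infty<\infty$, that $\bar p\to0$, and that for every $i\geq 1$ the $i$-th largest of the numbers $p_v$ converges to $\beta_i$. Then $\sum_i\beta_i\le\nu_\infty$ and
\[
N\ \xrightarrow{(d)}\ \Po\Bigl(\nu_\infty-\sum_{i\ge1}\beta_i\Bigr)+\sum_{i\ge1}\mathrm{Bernoulli}(\beta_i),
\]
with independent summands. The limit is Poisson if and only if $p_*\to0$.
\item[(ii)] Assume that $\nu\to\infty$ and that $\Var(N)/\nu\to s^2$. Then $s^2\le1$ and
\[
\frac{N-\nu}{\sqrt\nu}\ \xrightarrow{(d)}\ \mathcal N(0,s^2).
\]
\end{enumerate}
\end{theorem}

The convergence of the ranked $p_v$ in (i), and of $\Var(N)/\nu$ in (ii), can always be arranged along a subsequence. Part (ii) does not require the mark to be rare or microscopic. The case $s=0$ does occur, for instance when the witnesses are the leaves.

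\begin{theorem}\label{thm:tail}
For every degree sequence and every mark with $\nu>0$, and every $x\ge0$,
\[
\Var N\le \nu+C\min(\nu,\sqrt\nu)\qquad\text{and}\qquad \P(N\le\nu-x)\le e^{-cx^2/\nu}.
\]
In particular,
\[
1-e^{-c\nu}\le\P(\Td\text{ has a marked fringe subtree})\le\nu .
\]
\end{theorem}

The lower tail bound has the form of Janson's inequality \cite{Jan90}, without a term accounting for dependent pairs.

\paragraph{Application to simply generated trees.}
Let $\T^n$ be a simply generated tree with arbitrary weights, for example a Bienaym\'e tree with an arbitrary offspring distribution conditioned to have $n$ vertices. Label it uniformly at random. Given its degree sequence $\mathbf d$, it has the law of $\Td$. The three theorems therefore hold conditionally on $\mathbf d$. For a mark which ignores labels, the parameter is
\begin{equation}\label{eq:nu}
\nu=\sum_{t}\frac{n}{(n)_{|t|}}\prod_{k\ge0}(n_k)_{n_k(t)}.
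\end{equation}
Here $t$ runs over the marked plane trees with at most $n$ vertices and no marked proper fringe subtree, $n_k(t)$ counts the vertices of $t$ with $k$ children, and $(n)_m=n(n-1)\cdots(n-m+1)$. So $N$ is within distance $C\,\E[p_*^{1/6}]$ of the mixed Poisson law with parameter \eqref{eq:nu}, and the pattern appears with high probability whenever $\nu\to\infty$ in probability.

These statements are conditional, and they do not contain \cite[Theorem 1.1]{KV26} for every mark. For instance, the number of vertices of a given large degree may be Poisson in $\T^n$, while it is constant given $\mathbf d$.

Since marks may read labels, we can also freeze decorations attached independently to the vertices given their degrees. The theorems thus cover the enriched trees which encode block decompositions of graphs and maps \cite{Stu20}. In Section \ref{sec:applications} we check that $p_*\to0$ for all families of trees of a common large size, and for a broad class of non-fringe patterns.

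\paragraph{Application to the leaf-height.}
The leaf-height $\lambda_v(T)$, or protection number, is the distance from $v$ to the nearest leaf of $T_v$. Set $\lambda(T)=\max_v\lambda_v(T)$. Given an offspring distribution $\mu$ with $0<\mu_1<1$ and mean at most $1$, let $\T$ be a $\mu$-Bienaym\'e tree with root $\varnothing$ and root degree $k_\varnothing$, and set
\[
c_\mu=\E\Bigl[\mu_1^{-\lambda_\varnothing(\T)}\ind_{\{k_\varnothing\ne1\}}\Bigr].
\]

\begin{theorem}\label{thm:lh}
\leavevmode
\begin{enumerate}
\item[(i)] Assume that $n_k/n\to\mu_k$ for every $k$, with $0<\mu_1<1$. Then $c_\mu\in(0,\infty)$ and
\[
\sup_{k\ge0}\Bigl|\P(\lambda(\Td)<k)-\exp\bigl(-c_\mu\, n\,(n_1/n)^k\bigr)\Bigr|\longrightarrow0 .
\]
\item[(ii)] Let $\mu$ be any critical offspring distribution with $0<\mu_1<1$, and let $\T^n$ be $\T$ conditioned to have $n$ vertices. Then $\lambda(\T^n)/\log n\to1/\log(1/\mu_1)$ in probability. If moreover $\sum_k \mu_k\, k\log k<\infty$, then
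\[
\sup_{k\ge0}\Bigl|\P(\lambda(\T^n)<k)-\exp\bigl(-c_\mu\, n\,\mu_1^k\bigr)\Bigr|\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

The first-order limit was known for finite variance \cite{DGZ23}. The limit law was known under an exponential moment \cite{HSW24}, and then in stable domains of attraction of index larger than $1$ \cite[Theorem 1.4(i)]{KV26}. Part (ii) contains these cases. Part (i) also covers trees with condensation. See \cite{MS26} for uniform tail bounds on distances to the nearest leaf.

\paragraph{Strategy of the proofs.}
The cycle lemma turns witnesses into non-overlapping words in a uniform circular arrangement of $[n]$. We cut the circle into intervals and condition on the \emph{set} of labels in each of them. The intervals become independent, and the problem is to show that the conditional mean of $N$ hardly fluctuates.

The conditional mean in one interval is a function of a uniform subset of $[n]$, which we expand by degree. The linear parts cancel when summed over the intervals. The parts of higher degree are small, by a contraction estimate summed over dyadic word lengths. This sum converges because occurrences are disjoint, which bounds the number of long ones. What remains of the linear part is the only obstruction to a Poisson law, and it is controlled by $p_*$.

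\paragraph{Relation with earlier arguments.}
The Chen--Stein argument of \cite{KV26} removes the conditioning by means of the local limit theorem. Cai and Devroye \cite{CD17} use a different conditioning, which makes their counts binomial. The spectrum of the Kneser graph was used by Frankl and Kupavskii \cite{FK22} to study how a family of sets of one size meets a random matching. Section \ref{sec:moments} can be seen as a version of this idea for words of all lengths at once. The exponential bound uses an inequality from \cite{CLL06,BCLM11}.

\paragraph{Further directions.}
We have not tried to optimize the exponent $1/6$. We do not know whether microscopicity can be dropped from the last assertion of Theorem \ref{thm:laws}(i), and we do not describe the finer fluctuations when $s=0$.

%==================================================================
\section{Trees with given degrees and coding by circular words}
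%==================================================================

\subsection{The coding}

Write the vertices of a plane tree around a circle in depth-first order. By the cycle lemma \cite[Section 6.1]{Pit06}, this is a bijection between the trees with degree sequence $\mathbf d$ and the $(n-1)!$ cyclic orders of $[n]$. We therefore build $\Td$ from a uniform bijection $\omega:\Z/n\Z\to[n]$. Elements of $\Z/n\Z$ are called positions.

A \emph{word} is a nonempty sequence $t$ of distinct labels. If it has length $|t|=m$, it \emph{occurs} at position $i$ when $(\omega_i,\dots,\omega_{i+m-1})=t$. This has probability $1/(n)_m$. The depth-first word of $T_v$ is read from $v$ until the partial sums of the numbers $d_u-1$ first reach $-1$. Hence a labelled tree with the correct degrees is a fringe subtree of $\Td$ exactly when its depth-first word occurs. This gives \eqref{eq:nu}.

More generally, prescribe a connected piece with $m$ vertices by giving, for $m-1$ of them, a parent and a rank among its children. Contracting the piece is a bijection onto the trees with a certain degree sequence of length $n-m+1$. So the piece is present with probability
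\begin{equation}\label{eq:contract}
\frac{(n-m)!}{(n-1)!}=\frac{n}{(n)_m}.
\end{equation}

\subsection{Separated families}

A family $\A$ of words is \emph{separated} if, for every $\omega$, distinct occurrences of words of $\A$ share no position. The depth-first words of all possible witnesses form a separated family. We prove Theorems \ref{thm:poisson}--\ref{thm:tail} for an arbitrary separated family. From now on, an occurrence means an occurrence of a word of $\A$, the number of occurrences is $N$, and $p_v$ is the probability that $v$ lies in one.

Let $\nu_m$ be the expected number of occurrences of length $m$. Then
\[
\nu=\sum_m\nu_m\le\sum_m m\nu_m=n\bar p\le n,
\]
and each position is covered by an occurrence with probability $\bar p$. A subfamily of $\A$ is separated and has smaller $\nu$ and $p_v$.

\subsection{Random permutation toolbox}

Let $k\le n/2$, and equip the $k$-subsets $V$ of $[n]$ with the uniform law. For $0\le j\le k$, let $E_j$ be spanned by the functions
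\[
\chi(V)=\prod_{i=1}^j\bigl(\ind_{\{a_i\in V\}}-\ind_{\{b_i\in V\}}\bigr),\qquad a_1,b_1,\dots,a_j,b_j\text{ distinct}.
\]
It is classical that $L^2=E_0\oplus\dots\oplus E_k$, the sum being orthogonal; see \cite{Fil16}. We write $f^{[j]}$ for the component of $f$ in $E_j$, we set $f^{[\ge2]}=\sum_{j\ge2}f^{[j]}$, and $\|\cdot\|$ is the $L^2$ norm.

\begin{lemma}\label{lem:slice}
Let $1\le k\le w\le n/2$ and let $W$ be a uniform $w$-subset of $[n]$.
\begin{enumerate}
\item[(i)] Let $V$ be a uniform $k$-subset of $W$, and $g(W)=\E[f(V)\mid W]$. Then $\|g^{[\ge2]}\|\le (k/w)\|f\|$.
\item[(ii)] Let $W'$ be a uniform $w$-subset of $W^c$. Then
\[
\E[f(W)f(W')]=\sum_{j}(-1)^j\frac{(w)_j}{(n-w)_j}\,\|f^{[j]}\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\chi$ is a homogeneous multilinear polynomial of degree $j$ in the indicators, and $\chi(V^c)=(-1)^j\chi(V)$. Hence
\[
\E[\chi(V)\mid W]=\frac{(k)_j}{(w)_j}\chi(W),\qquad
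\E[\chi(W)\mid V]=\frac{(n-w)_j}{(n-k)_j}\chi(V),
\]
\[
\E[\chi(W')\mid W]=(-1)^j\frac{(w)_j}{(n-w)_j}\chi(W).
\]
The third identity gives (ii). By the first two, the operator $P:f\mapsto g$ preserves the index $j$, and $P^*P$ acts on $E_j$ as a scalar which is at most $(k/w)^j$. This gives (i).
\end{proof}

The next inequality is due to Carlen, Lieb and Loss \cite{CLL06} for single positions, and to Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM11} in general. We recall its short semigroup proof.

\begin{lemma}\label{lem:BL}
Let $f_j\ge0$ depend only on the restriction of $\omega$ to a set $I_j$, and assume that each position lies in at most $r$ of the sets $I_j$. Then $\E\prod_jf_j\le\prod_j\|f_j\|_{2r}$. In particular, if real functions $h_j$ depend on disjoint sets of positions, then
\begin{equation}\label{eq:var2}
\Var\Bigl(\sum_jh_j\Bigr)\le2\sum_j\Var h_j .
\end{equation}
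\end{lemma}

\begin{proof}
We may assume $f_j>0$. Put $q=2r$ and $\mathcal Lf(\omega)=\sum_\tau(f(\omega\tau)-f(\omega))$, where $\tau$ runs over the transpositions of positions. Transposing labels instead gives the same operator. Hence $g_j=(e^{s\mathcal L}f_j^q)^{1/q}$ still depends only on the positions in $I_j$.

Let $\rho_{j,\tau}=g_j(\omega\tau)/g_j(\omega)$. For each $\tau$, at most $q$ of these ratios differ from $1$. The arithmetic-geometric mean inequality then gives $\frac1q\sum_j(\rho_{j,\tau}^q-1)\ge\prod_j\rho_{j,\tau}-1$. Therefore
\[
\frac{d}{ds}\E\prod_jg_j=\E\Bigl[\prod_jg_j\cdot\sum_\tau\frac1q\sum_j(\rho_{j,\tau}^q-1)\Bigr]\ge\E\Bigl[\mathcal L\prod_jg_j\Bigr]=0 .
\]
We conclude since $g_j\to\|f_j\|_q$ as $s\to\infty$. For \eqref{eq:var2}, take $r=1$ and $f_j=1+\delta(h_j-\E h_j)$, and compare the terms of order $\delta^2$.
\end{proof}

%==================================================================
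\section{Direct applications}\label{sec:applications}
%==================================================================

We take Theorem \ref{thm:poisson} for granted in this section.

\subsection{Fringe subtrees of a common size}

The following bound holds for every family of trees of one size, whatever the mean. It thus applies to each of the three counts studied in \cite{BHJ26}, and to the marks of \cite[Corollary 3.1]{KV26}.

\begin{corollary}\label{cor:size}
Assume that all marked trees have exactly $m\le n/2$ vertices, so that $N$ counts all marked fringe subtrees. Then, with $\kappa=m\,n_0(n-n_0)/n^2$,
\[
\dTV(N,\Po(\nu))\le C\kappa^{-1/12}.
\]
\end{corollary}

\begin{proof}
We may assume $\kappa\ge2$, so that $m\ge8$ and $n_0,n-n_0\ge4$. An $m$-set $V$ carries $(m-1)!$ trees if $\sum_{u\in V}(d_u-1)=-1$, and none otherwise. By \eqref{eq:contract}, $p_v$ is at most the probability that this equality holds for a uniform $m$-set $V$ containing $v$.

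To sample $V\setminus\{v\}$, order the other labels uniformly, group the first $2(m-1)$ of them into consecutive pairs, and pick one label from each pair by a fair coin. Let $D$ be the number of pairs containing exactly one leaf. Given the pairs, the Littlewood--Offord bound of Erd\H os \cite{Erd45} shows that the sum takes any given value with probability at most $(1+D)^{-1/2}$. We have $\E D\ge\kappa/2$, and $\Var D\le2\E D$ by \eqref{eq:var2}. Chebyshev's inequality gives $p_*\le C\kappa^{-1/2}$, and \eqref{eq:main1} applies.
\end{proof}

\subsection{Non-fringe patterns}

Write $t\prec T$ if $T$ is obtained by grafting trees on the leaves of $t$. No hypothesis on overlaps is needed in the next result.

\begin{corollary}\label{cor:nonfringe}
Let $\mathcal S=\mathcal S_n$ be a set of plane trees with at most $m=m_n$ vertices each, and mark $T$ if $t\prec T$ for some $t\in\mathcal S$. Assume that:
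\begin{enumerate}
\item[(a)] $m=o(\sqrt{n_0})$;
\item[(b)] $m=o(n_k)$, uniformly over the degrees $k\geq 1$ which appear in $\mathcal S$;
\item[(c)] the expected number of pairs $(u,t)$ with $t\in\mathcal S$ and $t\prec(\Td)_u$ is bounded.
\end{enumerate}
Then $p_*\to0$. Hence $\dTV(N,\Po(\nu))\to0$, and all the patterns of $\mathcal S$ are absent with probability $e^{-\nu}+o(1)$.
\end{corollary}

\begin{proof}
By (c), the one-vertex tree is not in $\mathcal S$ for large $n$. By (b), (c) and symmetry between vertices of equal degree, a given vertex $v$ is an internal vertex of a copy of a pattern with probability $o(1)$, uniformly in $v$.

Now condition on a labelled copy of the internal vertices of a pattern, not containing $v$, and contract it to a vertex $z$. We obtain a uniform tree with prescribed degrees, with $n_0$ leaves, $e\geq n_0$ edges, and $d_z\le m$. By (c), it suffices to show that $v$ descends from $z$ with probability $o(1)$, uniformly.

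By \eqref{eq:contract}, $v$ descends from $z$ through the vertices $u_1,\dots,u_j$ with probability $d_zd_{u_1}\cdots d_{u_j}/(e)_{j+1}$. This is also the probability of drawing $u_1,\dots,u_j,z$ first, without replacement, from an urn containing $d_u$ balls labelled $u$ for each $u$. So for every $k\leq e$, the probability of interest is at most
\[
km/e+\P(\text{the first $k$ labels drawn are distinct}).
\]
The urn contains at least $(n_0-1)/2$ disjoint pairs of balls with equal labels. The events that two such pairs are entirely drawn are negatively correlated. For $k=\lceil xe/\sqrt{n_0}\rceil$ with $x$ fixed, Chebyshev's inequality bounds the second term by $Cx^{-2}$ for large $n$, and the first tends to $0$ by (a). Let $x\to\infty$.
\end{proof}

%==================================================================
\section{Second moment estimates}\label{sec:moments}
%==================================================================

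\subsection{The contraction estimate}

For $V\subset[n]$ and $m\le|V|$, let
\[
u_m(V)=\frac{\#\{t\in\A:\ |t|=m,\ \text{all labels of $t$ are in }V\}}{(|V|)_m}.
\]
This is the probability that a uniform ordering of $V$ has an occurrence of length $m$ at any given place where it fits. If $V$ is a uniform $k$-subset of $W$ with $k\ge m$, then $\E[u_m(V)\mid W]=u_m(W)$. In particular $\E u_m(V)=\nu_m/n$ for a uniform $k$-subset of $[n]$.

\begin{lemma}\label{lem:contraction}
Let $0<4L\le w\le n/2$ and $c_m\in[0,1]$. On $w$-subsets of $[n]$, define $U=n\sum_{m\le L}c_mu_m$, and let $a=\E U=\sum_{m\le L}c_m\nu_m$. Then
\[
\|U^{[\ge2]}\|^2\le\frac{Cn}{w^2}\min\Bigl(La,\sqrt{La\,n\bar p}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $M$ run over the numbers $1,2,4,\dots$ smaller than $2L$, so that $2M\le w$. On $2M$-subsets, define
\[
f_M=n\sum_{M/2<m\le M,\ m\le L}c_mu_m,\qquad a_M=\E f_M .
\]
In any ordering of a $2M$-set $V$, the occurrences cover at most $2M$ places. Hence
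\[
\sum_{m\le 2M} m\,(2M-m+1)\,u_m(V)\le2M .
\]
It follows that $0\le f_M\le4n/M$, and so $\|f_M\|^2\le4na_M/M$.

Now $U(W)=\sum_M\E[f_M(V_M)\mid W]$, where $V_M$ is a uniform $2M$-subset of $W$. By Lemma \ref{lem:slice}(i),
\[
\|U^{[\ge2]}\|\le\sum_M\frac{2M}{w}\|f_M\|\le\frac{4\sqrt n}{w}\sum_M\sqrt{Ma_M}.
\]
By the Cauchy--Schwarz inequality and $\sum_M\sqrt M\le C\sqrt L$,
\[
\Bigl(\sum_M\sqrt{Ma_M}\Bigr)^2\le C\sqrt L\sum_M\sqrt M\,a_M .
\]
The last sum is at most $\sqrt{2L}\,a$. Since $\sum_MMa_M\le2n\bar p$, it is also at most $\sqrt{2an\bar p}$.
\end{proof}

\subsection{The variance}

\begin{proposition}\label{prop:var}
Let $P_1,P_2,\dots$ be sets of positions. Let $N'$ count the occurrences which start in $P_m$, where $m$ is their length, and let $a=\E N'$.
\begin{enumerate}
\item[(i)] If $P_m=\emptyset$ for all $m>L$, where $L\le n/12$, then
\[
\E[N'(N'-1)]\le a^2+C\min(aL/n,\sqrt a).
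\]
\item[(ii)] In all cases, $\Var N'\le a+C\min(a,\sqrt a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) we may assume $L\ge1$. Take $w=\lfloor n/2\rfloor\ge n/3$ and $c_m=|P_m|/n$ in Lemma \ref{lem:contraction}. Consider two distinct pairs (position, word), with words $t,t'\in\A$. If the two intervals overlap, the words cannot both occur, since $\A$ is separated. Otherwise both occur with probability $\ind_{\{t\cap t'=\emptyset\}}/(n)_{|t|+|t'|}$. Therefore
\[
\E[N'(N'-1)]\le\sum_{t,t'\in\A}n^2c_{|t|}c_{|t'|}\frac{\ind_{\{t\cap t'=\emptyset\}}}{(n)_{|t|+|t'|}}=\E[U(W)U(W')],
\]
where $W,W'$ are disjoint uniform $w$-subsets. In Lemma \ref{lem:slice}(ii), the term $j=1$ is nonpositive and all coefficients have modulus at most $1$. So the right-hand side is at most $a^2+\|U^{[\ge2]}\|^2$. Lemma \ref{lem:contraction} and $\bar p\le1$ give (i).

For (ii), split the occurrences according to whether their length exceeds $n/12$. By (i), the count of the short ones has variance at most $a+C\min(a,\sqrt a)$. There are at most $12$ long ones, so their count has variance at most $C\min(a,1)$. The triangle inequality in $L^2$ completes the proof.
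\end{proof}

\subsection{Conditioning on the labels in each interval}\label{ssec:blocks}

Fix an integer $1\le w\le n/12$ and set $J=\lfloor n/w\rfloor$. Cut the circle into consecutive intervals $I_1,\dots,I_J$ of length $w$, leaving fewer than $w$ positions over. Let $V_j=\omega(I_j)$ and $\F=\sigma(V_1,\dots,V_J)$. Given $\F$, the orderings of the sets $V_j$ are independent and uniform.

Let $N_j$ count the occurrences of length at most $w/4$ contained in $I_j$. Set
\[
R=N-\sum_jN_j,\qquad X_j=\E[N_j\mid\F],\qquad\Lambda=\sum_jX_j .
\]
Then $X_j=X(V_j)$, where $X=\sum_{m\le w/4}(w-m+1)u_m$.

\begin{lemma}\label{lem:blocks}
The following estimates hold.
\begin{enumerate}
\item[(i)] $\E N_j\le\nu/J$ and $\E[N_j(N_j-1)]\le C\nu(\nu+1)/J^2$.
\item[(ii)] $\E R+\Var R\le C(J\bar p+\nu/J)$.
\item[(iii)] $J\|X^{[\ge2]}\|^2\le C\sqrt{\nu J\bar p}$ and $\Var\Lambda\le C\bigl(\nu/J+\sqrt{\nu J\bar p}\bigr)$.
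\item[(iv)] $\E[N_j\mid v\in V_j]\le\E N_j+p_v$ for every $v\in[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E N_j\le w\nu/n\leq\nu/J$, and the rest of (i) is Proposition \ref{prop:var}(i).

An occurrence counted by $R$ is longer than $w/4$, or covers the last position of some $I_j$, or starts in the leftover positions. The expected numbers of these three kinds are at most $4n\bar p/w\le8J\bar p$, $J\bar p$ and $\nu/J$. Proposition \ref{prop:var}(ii) bounds the variance, which proves (ii).

For (iii), note that $X=(w/n)U$ with $L=w/4$ and $c_m=(w-m+1)/w$. Lemma \ref{lem:contraction} gives $\|X^{[\ge2]}\|^2\le C\sqrt{\nu\bar pw/n}$, which is the first bound. By Lemma \ref{lem:slice}(ii),
\[
\Var\Lambda=J\sum_{i\ge1}\Bigl(1+(-1)^i(J-1)\frac{(w)_i}{(n-w)_i}\Bigr)\|X^{[i]}\|^2 .
\]
Since $(J-1)w\le n-w$, each bracket is at most $2$. For $i=1$ the bracket equals $(n-Jw)/(n-w)\le2/J$. Thus
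\[
\Var\Lambda\le2\|X^{[1]}\|^2+2J\|X^{[\ge2]}\|^2 .
\]
Finally, $\|X^{[1]}\|^2\le\Var N_1\le C\nu/J$ by Proposition \ref{prop:var}(ii).

For (iv), consider a word $t$ of length $m$ placed inside $I_j$. If $v\in t$, its probability given $v\in V_j$ is $n/(w(n)_m)$. There are at most $w$ placements, so these words contribute at most $\sum_{t\ni v}n/(n)_{|t|}=p_v$. If $v\notin t$, the conditioning multiplies its probability by $\frac{w-m}{n-m}\cdot\frac nw\le1$.
\end{proof}

%==================================================================
\section{Proof of the Poisson approximation}
%==================================================================

Write $\nu_+=\nu\vee1$. We take $\eps=p_*^{1/3}$ to prove \eqref{eq:main1}, and $\eps=\bar p^{\,1/3}$ to prove \eqref{eq:main2}. In both cases $\bar p\le\eps^3$, and we may assume $0<\eps\le1/12$.

Suppose first that $\eps n<\nu_+$. Since $\nu\le n\eps^3$, this forces $\nu_+=1$ and $\nu\le\eps^2$. The distance is then at most $2\nu\leq2\eps^2$, and we are done.

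Otherwise we use Section \ref{ssec:blocks} with $w=\lfloor\eps n/\nu_+\rfloor$, so that $\nu_+/(2\eps)\le J\le2\nu_+/\eps$. Lemma \ref{lem:blocks} gives
\begin{equation}\label{eq:est}
\begin{gathered}
\E N_j\le2\eps,\qquad\E[N_j(N_j-1)]\le C\eps^2,\\
\E R+\Var R+\Var\Lambda+J\|X^{[\ge2]}\|^2\le C\eps\nu_+ .
\end{gathered}
\end{equation}

\subsection{The Chen--Stein bound}

\begin{lemma}\label{lem:stein}
We have $\dTV(N,\Po(\nu))\le J\,\E[X_1^2]/\nu_++C\sqrt\eps$.
\end{lemma}

\begin{proof}
By \cite[Section 1.1]{BaHJ92}, it suffices to bound $|\E[Nf(N)-\nu f(N+1)]|$ over functions $f$ with $|f|\le2\nu_+^{-1/2}$ and $|f(k+1)-f(k)|\le1/\nu_+$.

Reshuffle the labels in $I_j$ uniformly and independently. Let $N^{(j)}$ and $N_j'$ be the new values of $N$ and $N_j$. Given $\F$, the variable $N_j$ is independent of the new arrangement, which has the same conditional law as $\omega$. Hence
\[
\E[N_jf(N^{(j)}+1)]=\E[X_jf(N+1)],\qquad\E[N_jN_j']=\E[X_j^2].
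\]
Using $\nu=\E\Lambda+\E R$, we obtain
\begin{align*}
\E[Nf(N)-\nu f(N+1)]={}&\sum_j\E\bigl[N_j\bigl(f(N)-f(N^{(j)}+1)\bigr)\bigr]+\E[(\Lambda-\E\Lambda)f(N+1)]\\
&+\E[(R-\E R)f(N)]+\E[R]\,\E[f(N)-f(N+1)].
\end{align*}
By \eqref{eq:est}, the last three terms are at most $C\sqrt\eps$ in absolute value.

Let $B_j$ count the occurrences which meet $I_j$ but are not counted by $N_j$, and let $B_j'$ be its value after reshuffling. Such an occurrence covers an endpoint of $I_j$ or more than a quarter of $I_j$. So $B_j\le6$ and $\E B_j\le6\bar p$, whence $\E B_j^2\le36\eps^3$. Occurrences which do not meet $I_j$ are unchanged, so $N-N^{(j)}=N_j+B_j-N_j'-B_j'$. Consequently
\begin{align*}
\E\bigl[N_j\,|N-N^{(j)}-1|\bigr]&\le\E[N_j(N_j-1)]+\E[X_j^2]+2\|N_j\|\,\|B_j\|\\
&\le\E[X_j^2]+C\eps^2 .
\end{align*}
Sum over $j$ and divide by $\nu_+$.
\end{proof}

\subsection{Bounding the linear part}

\begin{lemma}\label{lem:linear}
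If $p_*\le\eps$, then $\|X^{[1]}\|^2\le C\eps^{3/2}$.
\end{lemma}

\begin{proof}
Write $X^{[1]}(V)=\sum_{v\in V}\gamma_v$ with $\sum_v\gamma_v=0$, and set $\sigma=\|X^{[1]}\|$. The function $\ind_{\{v\in V\}}$ lies in $E_0\oplus E_1$, so
\[
\E[X_1\mid v\in V_1]-\E X_1=\E[X^{[1]}(V_1)\mid v\in V_1]=\frac{n-w}{n-1}\gamma_v .
\]
By Lemma \ref{lem:blocks}(iv), the left-hand side lies between $-\E X_1$ and $p_v$. Hence $|\gamma_v|\le4\eps$.

A convex function of a sum sampled without replacement has expectation at most that of the sum sampled with replacement \cite[Theorem 4]{Hoe63}. The latter sum is centered with variance $\sigma^2(n-1)/(n-w)\le2\sigma^2$. Therefore
\[
\|X^{[1]}\|_4^4\le12\sigma^4+32\eps^2\sigma^2 .
\]
If $\sigma\le\eps$ there is nothing to prove. Otherwise $\|X^{[1]}\|_4\le C\sigma$. Since $N_1$ is a nonnegative integer, $\E N_1^{4/3}\le\E N_1^2\le C\eps$. H\"older's inequality gives
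\[
\sigma^2=\E[N_1X^{[1]}(V_1)]\le\|N_1\|_{4/3}\|X^{[1]}\|_4\le C\eps^{3/4}\sigma .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:poisson}}

For $\eps=p_*^{1/3}$, Lemma \ref{lem:linear} and \eqref{eq:est} give
\[
J\,\E[X_1^2]=J(\E X_1)^2+J\|X^{[1]}\|^2+J\|X^{[\ge2]}\|^2\le C\sqrt\eps\,\nu_+ .
\]
Lemma \ref{lem:stein} then yields \eqref{eq:main1}.

For $\eps=\bar p^{\,1/3}$, let $S=\sum_j(N_j-X_j)$. By conditional independence and \eqref{eq:est},
\[
\E S^2=J\,\E N_1^2-J\,\E X_1^2=\nu-J\,\E X_1^2+O(\eps\nu_+).
\]
Moreover $N-\nu-S=(\Lambda-\E\Lambda)+(R-\E R)$ has $L^2$ norm at most $C\sqrt{\eps\nu_+}$, and $\Var N\le C\nu$ by Proposition \ref{prop:var}. Hence
\[
J\,\E X_1^2=\nu-\Var N+O(\sqrt\eps\,\nu_+),
\]
and Lemma \ref{lem:stein} yields \eqref{eq:main2}.\qed

%==================================================================
\section{Limit laws and the lower tail}
%==================================================================

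\subsection{Proof of Theorem \ref{thm:laws}(i)}

Fix $r\ge1$, and let $v_1,\dots,v_r$ be the labels with the largest values of $p_v$, in decreasing order. Let $\A_i$ consist of the words of $\A$ containing $v_i$. Let $\A'$ consist of the words containing none of $v_1,\dots,v_r$, and let $N'$ count their occurrences.

Use Section \ref{ssec:blocks} with $w=\max(1,\lceil n\sqrt{\bar p}\,\rceil)$, so that $J\to\infty$ and $J\bar p\to0$. With probability tending to $1$, the following three events hold:
\begin{itemize}
\item $R=0$, by Lemma \ref{lem:blocks}(ii);
\item $v_1,\dots,v_r$ lie in $r$ distinct intervals $I_j$;
\item in these $r$ intervals, no occurrence of a word of $\A'$ is counted.
\end{itemize}
Indeed, Lemma \ref{lem:blocks}(iv) applied to $\A'$, for which $p_{v_i}=0$, shows that the third event fails with probability at most $r\nu/J$.

Let $\xi_i$ indicate that $v_i$ lies in an occurrence counted by some $N_j$. Let $N''$ count the occurrences of words of $\A'$ which are counted in the intervals containing no $v_i$. On the three events above,
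\[
N=\xi_1+\dots+\xi_r+N''\qquad\text{and}\qquad N'=N''.
\]
The second event is $\F$-measurable, and on it $\xi_1,\dots,\xi_r,N''$ are conditionally independent. Now $\E[\xi_i\mid\F]$ is the variable $\Lambda$ of the family $\A_i$. By Lemma \ref{lem:blocks}(ii) and (iii), its mean is $p_{v_i}+o(1)$ and its variance tends to $0$. Hence, for $z\in[0,1]$,
\begin{equation}\label{eq:pgf}
\E[z^N]=\prod_{i=1}^r\bigl(1+\beta_i(z-1)\bigr)\;\E[z^{N'}]+o(1).
\end{equation}

Since $0\le N-N'\le r$, we also get $\E N'\to\nu_\infty-\sum_{i\le r}\beta_i$. In particular $\sum_i\beta_i\le\nu_\infty$, and $\beta_r\to0$ as $r\to\infty$. By \eqref{eq:main1} applied to $\A'$, the variable $N'$ is within distance $C\beta_{r+1}^{1/6}+o(1)$ of the Poisson law with the same mean. Insert this in \eqref{eq:pgf} and let $r\to\infty$ to obtain the convergence.

The limit has mean $\nu_\infty$ and variance $\nu_\infty-\sum_i\beta_i^2$. It is therefore Poisson exactly when $\beta_1=0$.\qed

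\subsection{Proof of Theorem \ref{thm:laws}(ii)}

Proposition \ref{prop:var} gives $s^2\le1$. Fix an integer $A\geq1$ and use Section \ref{ssec:blocks} with $w=\lfloor An/\nu\rfloor\ge1$. For large $n$ we have $w\le n/12$ and $\nu/(2A)\le J\le2\nu/A$. By Lemma \ref{lem:blocks} and $\bar p\le1$,
\begin{equation}\label{eq:clt1}
\Var R+\Var\Lambda\le C(\nu A^{-1/2}+A).
\end{equation}

We first truncate the variables $N_j$. Put $K=A^2$. We claim that
\begin{equation}\label{eq:clt2}
\E[(N_j-3K)_+^2]\le C .
\end{equation}
This is clear if $w<K$. Otherwise cut $I_j$ into $K$ intervals of length $w'=\lfloor w/K\rfloor$, leaving fewer than $K$ positions over. Let $Z_i$ count the occurrences contained in the $i$-th one, and put $Y_i=(Z_i-1)_+$. At most $2K$ occurrences in $I_j$ are contained in none of these intervals. Hence $N_j\le3K+\sum_iY_i$.

We have $\E Z_i\le1/A$ and $w'/n\le1/A$. So Proposition \ref{prop:var}(i) gives
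\[
\E Y_i\le\E Y_i^2\le\E[Z_i(Z_i-1)]\le C/K .
\]
By \eqref{eq:var2}, $\E(\sum_iY_i)^2\le C$, which proves \eqref{eq:clt2}.

Set $\widetilde N_j=N_j\wedge3K$ and $S=\sum_j(\widetilde N_j-\E[\widetilde N_j\mid\F])$. Conditional independence, \eqref{eq:clt1} and \eqref{eq:clt2} give
\begin{equation}\label{eq:clt3}
\E[(N-\nu-S)^2]\le C(\nu A^{-1/2}+A).
\end{equation}
Given $\F$, the variable $S$ is a sum of $J\le2\nu$ independent centered variables bounded by $3K$. Writing $Q=\Var(S\mid\F)$, we get for fixed $A$ and $\theta\in\mathbb R$
\[
\E\bigl[e^{\mathrm i\theta S/\sqrt\nu}\mid\F\bigr]=e^{-\theta^2Q/(2\nu)}+O(\nu^{-1/2}).
\]
The variable $Q$ is a sum of functions of the individual sets $V_j$, each bounded by $9K^2$. By \eqref{eq:var2}, $(Q-\E S^2)/\nu\to0$ in probability. By \eqref{eq:clt3}, $\limsup|\E S^2/\nu-s^2|\le CA^{-1/4}$. Using \eqref{eq:clt3} once more,
\[
\limsup_{n\to\infty}\Bigl|\E\bigl[e^{\mathrm i\theta(N-\nu)/\sqrt\nu}\bigr]-e^{-\theta^2s^2/2}\Bigr|\le C(|\theta|+\theta^2)A^{-1/4}.
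\]
Let $A\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:tail}}

The variance bound is Proposition \ref{prop:var}(ii). For the lower tail, by Chernoff's bound it suffices to prove
\begin{equation}\label{eq:mgf}
\E\bigl[e^{-\theta(N-\nu)}\bigr]\le e^{C\theta^2\nu},\qquad\theta\ge0 .
\end{equation}
Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, every nonnegative variable $Y$ satisfies
\begin{equation}\label{eq:nonneg}
\E\bigl[e^{-\theta(Y-\E Y)}\bigr]\le e^{\theta^2\E[Y^2]/2}.
\end{equation}
If $\nu\le1$, then $\E N^2\le C\nu$ and \eqref{eq:mgf} follows.

Assume $\nu>1$ and set $w=\lceil n/\nu\rceil\le2n/\nu$. Words of length at most $w$ form class $0$. For $k\ge1$ with $2^{k-1}w<n$, words with length in $(2^{k-1}w,2^kw]$ form class $k$. Let $N^{k}$ count the occurrences of class $k$.

Cut the circle into segments of length $2^kw$, the last one possibly shorter. There are at most $2^{1-k}\nu$ segments. Let $Y$ count the occurrences of class $k$ starting in a given segment. Then $\E Y^2\le C$. Indeed $Y\le2$ if $k\ge1$, while for $k=0$ we have $\E Y\le2$ and Proposition \ref{prop:var}(ii) applies.

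The variable $Y$ depends only on its segment and the next $2^kw$ positions, and each position lies in at most three such windows. Lemma \ref{lem:BL} with $r=3$ and \eqref{eq:nonneg} give
\[
\E\bigl[e^{-\theta(N^{k}-\E N^{k})}\bigr]\le\exp(C\theta^22^{-k}\nu),\qquad\theta\ge0 .
\]
Apply H\"older's inequality across the classes, with exponents $q_k=2^{k/2}/(1-2^{-1/2})$. Since $\sum_k1/q_k\le1$ and $\sum_kq_k2^{-k}\le C$, we obtain \eqref{eq:mgf}. The last assertion follows by taking $x=\nu$ and from Markov's inequality.\qed

%==================================================================
\section{Leaf-height of large trees}\label{sec:lh}
%==================================================================

Constants in this section may depend on $\mu$. We write $\hat\mu_k=n_k/n$, and $\hat\P$ for the law of a Bienaym\'e tree with offspring distribution $\hat\mu$.

\subsection{Proof of Theorem \ref{thm:lh}(i)}

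Since $\hat\mu$ has mean less than $1$, the limit $\mu$ is a probability distribution with mean at most $1$. Hence $\mu_0>0$ and $\T$ is almost surely finite. By monotonicity in $k$ and extraction of subsequences, it suffices to consider $k=k_n$ such that $n\hat\mu_1^k\to y\in(0,\infty)$. Then $k\to\infty$ and $k=O(\log n)$.

Let $Z$ count the vertices with leaf-height exactly $k$. A vertex with positive leaf-height has a child whose leaf-height is smaller by one. So $\lambda(\Td)<k$ if and only if $Z=0$.

\emph{Step 1: $\limsup\E Z\le c_\mu y$.}
Explore the fringe subtree of a uniform vertex in breadth-first order, and stop at the first leaf. The generation of this leaf is the leaf-height of the starting vertex. By \eqref{eq:contract}, the explored labels are sampled without replacement from $[n]$. For a large constant $A$, more than $A\log n$ steps are needed with probability at most $(1-\hat\mu_0)^{\lfloor A\log n\rfloor}=o(1/n)$. For $m\le A\log n$ we have $1/(n)_m=(1+o(1))n^{-m}$. Therefore
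\[
\E Z\le(1+o(1))\,n\,\hat\P(\lambda_\varnothing=k)+o(1).
\]
Removing the unary chain at the root gives
\begin{equation}\label{eq:chain}
\hat\P(\lambda_\varnothing=k)=\hat\mu_1^k\sum_{j=0}^k\hat\mu_1^{-j}\,\hat\P(k_\varnothing\ne1,\ \lambda_\varnothing=j).
\end{equation}
Let $\pi_j=\hat\P(\lambda_\varnothing\ge j)$. Then $\pi_j\le(1-\hat\mu_0)^j$ and $\pi_{j+1}\le\pi_j(\hat\mu_1+\pi_j)$, so $\pi_j\le C\hat\mu_1^j$ uniformly for large $n$. For $j\ge1$, the $j$-th term of the sum in \eqref{eq:chain} is at most $\hat\mu_1^{-j}\pi_{j-1}^2\le C\hat\mu_1^j$. Each term converges to its analogue for $\mu$. By dominated convergence the sum tends to $c_\mu$, which is finite and at least $\mu_0$. This completes the step.

\emph{Step 2: a Poisson lower bound.}
Fix $L\geq1$. Consider the plane trees $t$ with at most $L$ vertices, root degree different from $1$, and $\P(\T=t)>0$. Mark the trees obtained by attaching such a $t$ below a chain of $k-\lambda_\varnothing(t)$ unary vertices. For $k>L$, a marked tree has root leaf-height $k$ and its proper fringe subtrees have smaller root leaf-height. So every marked fringe subtree is a witness, and $N\le Z$.

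By \eqref{eq:nu} and $k^2=o(n)$,
\[
\nu\longrightarrow y\,c_L,\qquad c_L=\E\Bigl[\mu_1^{-\lambda_\varnothing(\T)}\ind_{\{k_\varnothing\ne1,\ |\T|\le L\}}\Bigr].
\]
Witnesses use only finitely many degrees, each shared by at least $c'n$ vertices for some $c'=c'(L)>0$. By symmetry, $p_*\le(k+L)\nu/(c'n)\to0$. Theorem \ref{thm:poisson} gives $\P(N=0)\to e^{-yc_L}$.

Finally,
\[
0\le\P(N=0)-\P(Z=0)\le\E Z-\nu\le y(c_\mu-c_L)+o(1),
\]
and $c_L\uparrow c_\mu$ as $L\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:lh}(ii)}

The degrees of $\T^n$, listed in random order, are independent $\mu$-distributed variables conditioned on the event $\mathcal E_n$ that their sum is $n-1$ \cite[Section 6.1]{Pit06}. Set $D=\lfloor n^{1/4}\rfloor$ and $\delta_n=\sum_{k>D}k\mu_k$. We claim that
\begin{equation}\label{eq:lower}
\P(\mathcal E_n)\ge\exp\bigl(-Cn(\delta_n^2+n^{-1/4})\bigr).
\end{equation}
Put $m_k=\lfloor n\mu_k\rfloor$ for $2\le k\le D$, and $m_k=0$ for $k>D$. Put also
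\[
m_1=n-1-\sum_{k\ge2}km_k,\qquad m_0=1+\sum_{k\ge2}(k-1)m_k .
\]
Then $\sum_k m_k=n$ and $\sum_kkm_k=n-1$. By criticality, $m_i=n\mu_i+O(n\delta_n+D^2)$ for $i=0,1$.

By Stirling's formula, each value $k$ appears exactly $m_k$ times with probability at least $(n+1)^{-D-1}e^{-nH}$, where $H$ is the relative entropy of $(m_k/n)$ with respect to $\mu$. Moreover
\[
H\le\sum_{k:\,\mu_k>0}\frac{(m_k/n-\mu_k)^2}{\mu_k}\le C\Bigl(\delta_n+\frac{D^2}n\Bigr)^2+\frac Dn+\frac1D .
\]
This proves \eqref{eq:lower}.

Before conditioning, Hoeffding's inequality gives $\P(|\hat\mu_k-\mu_k|>x)\le2e^{-2nx^2}$. By \eqref{eq:lower}, the degrees of $\T^n$ therefore satisfy
\[
|\hat\mu_k-\mu_k|\le C(\delta_n+n^{-1/8})
\]
with probability tending to $1$, for each $k$. Since $\delta_n\to0$, part (i) applies conditionally on the degrees, and gives the first assertion.

If $\sum_k\mu_k\,k\log k<\infty$, then $\delta_n\log n\to0$. Hence $(\hat\mu_1/\mu_1)^k\to1$ in probability, uniformly for $k\le A\log n$, for every fixed $A$. If $A$ is large and $k>A\log n$, then $n\hat\mu_1^k$ and $n\mu_1^k$ both tend to $0$ uniformly, in probability. The second assertion follows from (i) by taking expectations.\qed

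\end{document}
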